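# Eigenvalue speed limits on classical chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tangent-space Fisher information limits how fast the local observables of a deterministic system can change. Its value, however, is known only after a perturbation has been propagated, and its peaks can be raised arbitrarily by a change of units. Here, we bound the accumulated speed by the eigenvalues of the stability matrix. Along any smooth trajectory in $n$ dimensions with a bounded stability matrix, the long-time mean speed of every tangent-space observable is at most twice the mean of the largest imaginary part of these eigenvalues, plus an explicit correction. The correction scales as the power $1/(n+1)$ of the rate at which the matrix changes. No spectral gap or diagonalizability is needed, and both the factor of two and the exponent are optimal in every dimension. For a constant stability matrix, we also find the exact limit on the time needed for any number of successive orthogonalizations.

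---

A speed limit is most useful when it can be evaluated before the motion is known. The Mandelstam–Tamm bound [1] has this property because an isolated quantum system conserves its energy variance. Its many descendants [2] now include bounds for Liouville dynamics [3] and stochastic thermodynamics [4]. Das and Green [5] extended the idea to individual deterministic trajectories. They defined a Fisher information $\mathcal I_F$ for an infinitesimal perturbation and showed that $\sqrt{\mathcal I_F}$ bounds the speed of tangent-space observables, including the instantaneous Lyapunov exponent. Later work developed the geometry of this information [6] and obtained bounds on dissipation and Lyapunov exponents [7].

Unlike the energy variance, $\mathcal I_F$ is not conserved, even when the stability matrix is constant. Non-Hermitian quantum mechanics faces the same difficulty. Its speed limits use an average over the evolved state [8], a norm of the generator [9,10], or an inner product adapted to the eigenvectors [11]. With the inner product fixed, eigenvalues alone cannot limit a single passage to an orthogonal state [12]. More is known at infinite times. Sergeev identified the wandering exponents of a constant matrix with the moduli of the imaginary parts of its eigenvalues [13], and Beyn and Hüls developed a theory of long-time angular averages [14]. To our knowledge, no finite-time bound on $\mathcal I_F$ in terms of the local eigenvalues has been available for nonlinear trajectories, along which eigenvalues move, cross, and coalesce.

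In this Letter, we prove such a bound and show that its leading coefficient and its correction exponent are optimal. For constant stability matrices, we replace the Mandelstam–Tamm relation of Ref. [5] by an exact one that does not depend on the perturbation or on the units. Complete proofs are in the Supplemental Material (SM).

*Heuristic argument.—* Consider a harmonic oscillator of frequency $\omega$. Rescaling the momentum flattens its orbits into thin ellipses. A perturbation then points along the long axis most of the time and reverses abruptly twice per period. The peak Fisher information grows without limit as the ellipse flattens, but the angle swept in a period is always $2\pi$. Large values of $\mathcal I_F$ should therefore be brief, with the sustained speed set by the frequency.

Now let a stability matrix of size $M$ drift at a rate $\nu$. Over a time $\Delta t$ it changes by $\nu\Delta t$. Where $n$ eigenvalues coalesce, this change can create frequencies of order $(M^{n-1}\nu\Delta t)^{1/n}$. Equating them with $1/\Delta t$ suggests an additional speed of order $(M^{n-1}\nu)^{1/(n+1)}$. This estimate only motivates the results below and plays no part in their proofs.

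*Fisher length of a perturbation.—* Take a system $\dot x=F(x,t)$ in $n\ge2$ dimensions. Along a trajectory, a nonzero perturbation obeys

$$
\delta\dot x=A(t)\,\delta x,\qquad A=\nabla F .
\tag{1}
$$

Following Ref. [5], let $u=\delta x/|\delta x|$, $\varrho=uu^\top$, and $\langle O\rangle=\operatorname{Tr}(O\varrho)$. Since $\dot u=(A-\langle A\rangle)u$, the Fisher information is

$$
\mathcal I_F=4\left(\langle A^\top A\rangle-\langle A\rangle^2\right)=4|\dot u|^2 .
\tag{2}
$$

For a symmetric, possibly time-dependent observable $O$ with standard deviation $\Delta O$, the Das–Green relation is

$$
\tau_O^{-1}:=\frac{|\operatorname{Tr}(O\dot\varrho)|}{\Delta O}\le\sqrt{\mathcal I_F},
\tag{3}
$$

where we set $\tau_O^{-1}=0$ if $\Delta O=0$.

The observable $O=\dot\varrho$ saturates Eq. (3) at every instant, so the instantaneous bound cannot be lowered. What it leaves open is how long a high speed can last. We therefore study the Fisher length

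$$
\mathcal L=\frac12\int_0^T\sqrt{\mathcal I_F}\,dt,
\tag{4}
$$

which is the length of the path of $u$ on the unit sphere. The operator norm gives $\mathcal L\le\int_0^T\|A\|\,dt$, and this is optimal when only the norm is known [10]. Our bounds instead use

$$
\omega(t)=\max\{|\operatorname{Im}\lambda|:\lambda\text{ is an eigenvalue of }A(t)\}.
\tag{5}
$$

In fluid mechanics, this frequency is called the swirling strength [15]. It is unchanged by any constant linear change of coordinates, including a change of units.

*Exact Mandelstam–Tamm bound.—* For constant $A$, Ref. [5] gives $\tau^\perp\sqrt{\mathcal I_F}\ge\pi$ for the time to reach an orthogonal state. This relation holds if $\sqrt{\mathcal I_F}$ is averaged over the motion, but it can fail if the initial value is used. A free particle of unit mass has the perturbation $\delta x=(t-t_*,1)^\top$ for any $t_*>0$. Then $\tau^\perp=t_*+1/t_*$, and $\tau^\perp\sqrt{\mathcal I_F(0)}=2/t_*$ is arbitrarily small.

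There is nonetheless a bound that can be evaluated in advance. For every constant $A$ and every perturbation,

$$
\mathcal L\le\omega T+(n-1)\pi .
\tag{6}
$$

Equation (6) follows from two classical tools. Crofton's formula expresses $\mathcal L$ through the sign changes of projections of $\delta x$, and Voorhoeve's complex Rolle theorem [16] limits their number (SM I). Spherical length and Rolle's theorem were linked in this way by Khovanskii and Yakovenko [17].

The extremal problem can be solved exactly (SM II). Fix $n$, $T>0$, and $\omega>0$. Over all constant matrices with this swirling strength and all perturbations,

$$
\sup\mathcal L=\pi\left(\lceil\omega T/\pi\rceil+n-2\right).
\tag{7}
$$

Next, suppose that $u(t_{j+1})\perp u(t_j)$ at times $0=t_0<t_1<\dots<t_m=\tau_m^\perp$. The duration of these $m$ successive orthogonalizations obeys

$$
\omega\,\tau_m^\perp\ \ge\ \pi\left(\lfloor m/2\rfloor-n+2\right).
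\tag{8}
$$

For every $m\ge1$, $n\ge2$, and $\omega>0$, the infimum of the left side equals the right side, or zero if the right side is negative. Thus $2n-3$ orthogonalizations can be made arbitrarily fast, and each further pair costs exactly $\pi/\omega$. If the spectrum is real, at most $2n-3$ occur over all time.

Equation (8) also restricts the faster-than-Hermitian evolution of Ref. [12]. Let a constant $d$-level Hamiltonian have eigenvalues whose real parts span a width $\Omega>0$, with $\hbar=1$. After a real shift of the energy, the Schrödinger equation is a real system with $n=2d$ and $\omega=\Omega/2$. Orthogonal quantum states are orthogonal as real vectors, so $\Omega\tau_m^\perp\ge2\pi(\lfloor m/2\rfloor-2d+2)$. As $m\to\infty$, the time per step cannot beat the Hermitian value $\pi/\Omega$.

*Speed limit along nonlinear trajectories.—* We now allow $A(t)$ to be any continuously differentiable real $n\times n$ matrix. Write an overbar for the average over $[0,T]$, and set

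$$
M=\max_{0\le t\le T}\|A(t)\|,\qquad \nu=\overline{\|\dot A\|}.
\tag{9}
$$

Our main result is that, for every $T>0$, every perturbation, and every observable,

$$
\boxed{\ \overline{\tau_O^{-1}}\ \le\ \overline{\sqrt{\mathcal I_F}}\ \le\ 2\,\overline{\omega}+202\,n^2\left(M^{n-1}\nu\right)^{\frac1{n+1}}+\frac{2\pi(n^2-1)}{T}.\ }
\tag{10}
$$

The right side depends only on the stability matrix along the trajectory, so no tangent vector has to be propagated. It contains no spectral gap and no condition number of the eigenvectors. It therefore holds through any number of eigenvalue crossings and exceptional points. Adding a multiple of the identity to $A(t)$ changes neither $u$ nor $\omega$, so $M$ and $\nu$ may also be computed from the traceless part of $A$.

Equation (10) does not follow from applying Eq. (6) to a frozen matrix. The frozen solution can separate exponentially from the true one, and an arbitrarily small error can create arbitrarily many sign changes. We prove instead a stable form of Eq. (6). Let $p$ be a real monic polynomial of degree $n$ whose roots have largest imaginary part $\omega$, and let $\eta>0$. For any nowhere-vanishing real $C^n$ curve $y$ on $[0,T]$, the length $\mathcal L[y]$ of the path of $y/|y|$ satisfies

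$$
|p(d/dt)\,y|\le\eta^n|y|
\quad\Longrightarrow\quad
\mathcal L[y]\le\omega T+\pi(n^2-1)+6n^2\eta T .
\tag{11}
$$

The real parts of the roots do not enter, and the coefficient of $\omega T$ is still one. The classical oscillation estimates for variable coefficients, reviewed in Ref. [18], depend instead on the magnitudes of all the coefficients.

We obtain Eq. (11) by stopping Voorhoeve's chain of inequalities at a level that changes with time, and then averaging over nearly real projections (SM III). A filtered version of $\delta x$ satisfies its hypothesis on any interval where $A$ changes little. Summing over such intervals gives Eq. (10) (SM IV).

*Saturation and range of the bound.—* Uniform rotation in a plane has $\sqrt{\mathcal I_F}=2\omega$ and $\nu=0$, so the coefficient of $\overline\omega$ cannot be reduced. The exponent cannot be increased either. For every $n\ge2$ and $\Lambda\ge1$, SM V constructs periodically driven linear systems with $M=1$ and arbitrarily small $\nu>0$ whose long-time averages obey

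$$
\overline{\sqrt{\mathcal I_F}}\ \ge\ 2\Lambda\,\overline\omega+c\,\nu^{1/(n+1)} .
\tag{12}
$$

Here $c>0$ depends only on $n$ and $\Lambda$. A higher power of $\nu$ is thus impossible even if the first term of Eq. (10) is multiplied by an arbitrary constant.

The exponent $1/(n+1)$ is familiar from the method of freezing, which bounds the growth of $|\delta x|$ by the real parts of the eigenvalues [19]. Equation (10) is the corresponding statement for the direction of $\delta x$ and the imaginary parts.

Relative to the norm bound $2M$, the long-time value of Eq. (10) is $\overline\omega/M+101n^2(\nu/M^2)^{1/(n+1)}$. The gain is therefore unbounded for stiff systems with weak swirl. For example, let a slow chaotic flow $\dot x_1=\mu F_1(x_1)$ on a compact attractor drive a response $\dot x_2=H(x_1)x_2$, where $F_1$ and $H$ are smooth and $H$ has real eigenvalues. On the invariant set $x_2=0$, both $\omega$ and $\nu$ are $O(\mu)$. Every long-time mean speed is then $O(\mu^{1/(n+1)})$, however often the eigenvalues of $H$ collide, while the norm bound remains of order one.

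The constants in the last two terms of Eq. (10) are not optimized. When $\nu$ is comparable to $M^2$, the norm bound is the smaller of the two.

*Conclusions.—* Stretching and shear can make the tangent-space Fisher information arbitrarily large for a short time. Sustained motion of the classical density matrix requires either complex eigenvalues or a changing stability matrix. Equation (10) bounds the first contribution with the optimal coefficient and the second with the optimal exponent. For a constant matrix, Eqs. (7) and (8) give the exact limits. The best dependence on $n$ of the correction in Eq. (10) remains open, and it would matter for applications to many-body systems.

## References

1. L. Mandelstam and I. Tamm, J. Phys. (USSR) **9**, 249 (1945).
2. S. Deffner and S. Campbell, J. Phys. A **50**, 453001 (2017).
3. B. Shanahan, A. Chenu, N. Margolus, and A. del Campo, Phys. Rev. Lett. **120**, 070401 (2018); M. Okuyama and M. Ohzeki, Phys. Rev. Lett. **120**, 070402 (2018).
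4. S. B. Nicholson, L. P. García-Pintos, A. del Campo, and J. R. Green, Nat. Phys. **16**, 1211 (2020).
5. S. Das and J. R. Green, *Speed limits on classical chaos*, arXiv:2110.06993; *Speed limits on deterministic chaos and dissipation*, Phys. Rev. Res. **5**, L012016 (2023).
6. M. Sahbani, S. Das, and J. R. Green, *Classical Fisher information for differentiable dynamical systems*, arXiv:2307.00026.
7. S. Das and J. R. Green, arXiv:2305.12047 and arXiv:2501.04485; S. Das, arXiv:2602.21149.
8. N. Hörnedal, O. A. Prośniak, A. del Campo, and A. Chenu, arXiv:2405.13913.
9. R. Uzdin, U. Günther, S. Rahav, and N. Moiseyev, J. Phys. A **45**, 415304 (2012).
10. O. A. Prośniak and K. Życzkowski, *Time-optimal quantum dynamics under fixed-norm generators*, arXiv:2610.42131.
11. Z. Wang, X. Hao, and X. X. Yi, *A general quantum speed limit for non-Hermitian systems*, arXiv:2605.23250.
12. C. M. Bender, D. C. Brody, H. F. Jones, and B. K. Meister, Phys. Rev. Lett. **98**, 040403 (2007).
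13. I. N. Sergeev, *Oscillation and wandering characteristics of solutions of a linear differential system*, Izv. RAN Ser. Mat. **76**(1), 149 (2012).
14. W.-J. Beyn and T. Hüls, arXiv:2303.07918 and arXiv:2609.24753.
15. J. Zhou, R. J. Adrian, S. Balachandar, and T. M. Kendall, J. Fluid Mech. **387**, 353 (1999).
16. M. Voorhoeve, *On the oscillation of exponential polynomials*, Math. Z. **151**, 277 (1976).
17. A. Khovanskii and S. Yakovenko, *Generalized Rolle theorem in $\mathbb R^n$ and $\mathbb C$*, J. Dyn. Control Syst. **2**, 103 (1996).
18. D. Novikov and S. Yakovenko, *Rolle models in the real and complex world*, arXiv:2302.03513.
19. R. E. Vinograd, *An improved estimate in the method of freezing*, Proc. Amer. Math. Soc. **89**, 125 (1983); N. A. Izobov, Differ. Uravn. **7**, 1179 (1971).

---

# Supplemental Material: Eigenvalue speed limits on classical chaos

## I. Rolle inequality for phases

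This section gives Voorhoeve's argument [16] in the pointwise form that we need. Write $D=d/dt$ and $a\cdot z=\sum_j a_jz_j$, without complex conjugation. Let $p$ be a real monic polynomial of degree $n\ge2$. Order its roots $\lambda_k=\gamma_k+i\omega_k$ so that

$$
-\omega=\omega_0\le\omega_1\le\dots\le\omega_{n-1}=\omega ,
$$

and put $p_k(\lambda)=\prod_{j<k}(\lambda-\lambda_j)$, so that $p_0=1$ and $p_n=p$.

For a complex $C^n$ function $f$, set $f_k=p_k(D)f$. Then $\dot f_k=\lambda_kf_k+f_{k+1}$. Suppose that $f_0,\dots,f_{n-1}$ have no zeros on $[0,T]$, and define

$$
\alpha_k=\operatorname{Im}\frac{f_{k+1}}{f_k}=D\arg f_k-\omega_k .
$$

For $k\le n-2$, let $\psi_k$ be a $C^1$ branch of $\arg(f_{k+1}/f_k)$, and let $\phi_k\in[0,\pi]$ be its distance to $2\pi\mathbb Z$. The function $\phi_k$ is Lipschitz, and

$$
\dot\psi_k=\alpha_{k+1}-\alpha_k+\omega_{k+1}-\omega_k .
$$

Where $\alpha_k\ne0$, it has the sign of $\sin\psi_k$, so $\dot\phi_k=\operatorname{sgn}(\alpha_k)\dot\psi_k$. Where $\alpha_k=0$, we use $\dot\phi_k\le|\dot\psi_k|$. In both cases, almost everywhere,

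$$
|\alpha_k|\le|\alpha_{k+1}|+(\omega_{k+1}-\omega_k)-\dot\phi_k .
\tag{SM1}
$$

*Absence of zeros is generic.* If $z:[0,T]\to\mathbb C^d\setminus\{0\}$ is $C^1$, then $a\cdot z(t)$ has no zero for almost every $a\in\mathbb C^d$. Indeed, the exceptional $a$ lie in a one-parameter $C^1$ family of subspaces of real codimension two, whose union has measure zero.

*Sign changes.* Let $g$ be a nonzero real solution of $p(D)g=0$ with $N$ sign changes in $(0,T)$. Then

$$
\pi N\le\omega T+(n-1)\pi .
\tag{SM2}
$$

To prove this, note that for $k<n$ and each $t$, the map $f\mapsto f_k(t)$ is a nonzero linear functional on the complex solution space. By genericity, there are complex solutions $f$ converging to $g$ in $C^1$ for which $f_0,\dots,f_{n-1}$ have no zeros. They have $\alpha_{n-1}=0$. Summing and integrating Eq. (SM1) gives

$$
\int_0^T|\omega+D\arg f|\,dt\le2\omega T+(n-1)\pi .
$$

Enclose the finitely many zeros of $g$ in short disjoint intervals. Outside them, the integrand tends to $\omega$. An interval $I$ containing a sign change contributes at least $\pi-\omega|I|$ in the limit. Shrinking the intervals gives $\omega T+\pi N\le2\omega T+(n-1)\pi$, which is Eq. (SM2).

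## II. Constant stability matrices

*Upper bounds on the length.* Let $p$ be the characteristic polynomial of $A$. By the Cayley–Hamilton theorem, each real projection $a\cdot\delta x$ solves $p(D)g=0$. Let $N(T)$ be the largest number of sign changes of such a projection in $(0,T)$.

For a standard real Gaussian vector $a$, the numbers $a\cdot u(t)$ and $a\cdot u(t')$ have opposite signs with probability $\angle(u(t),u(t'))/\pi$. Summing over a partition of $[0,T]$ and refining it gives

$$
\mathcal L\le\pi N(T).
\tag{SM3}
$$

With Eq. (SM2), this proves Eq. (6). If $\omega>0$, Eq. (SM2) is strict, because the same sign changes lie inside a slightly shorter interval. Hence

$$
N(T)\le N_*:=\lceil\omega T/\pi\rceil+n-2,
$$

which is the upper bound in Eq. (7).

*Lower bound on the time.* The equation for $u$ is autonomous, so $\dot u$ never vanishes unless $u$ is constant. Each orthogonalization uses a length of at least $\pi/2$. For any $T>\tau_m^\perp$, we therefore have $\mathcal L>m\pi/2$, and Eq. (SM3) gives $N(T)\ge\lfloor m/2\rfloor+1$. Inserting this in Eq. (SM2) and letting $T\downarrow\tau_m^\perp$ proves Eq. (8).

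*Saturation of Eq. (7).* For small $t_*>0$, the function $g=\sin\omega(t-t_*)$ has $\lceil\omega T/\pi\rceil$ sign changes in $(0,T)$, and $g(0)\neq0$. Choose positive times at which its signs alternate, the first with the sign of $g(0)$. Replace $g$ by $g-2g(0)e^{-\mu t}$. For large $\mu$, this preserves the chosen signs and reverses the sign at $t=0$, which adds a sign change.

After $n-2$ such steps with distinct rates $\mu_j$, the function $g$ has at least $N_*$ sign changes. It solves $p(D)g=0$ for

$$
p(\lambda)=(\lambda^2+\omega^2)\prod_{j=1}^{n-2}(\lambda+\mu_j).
$$

Real solutions with a multiple zero in $[0,T]$, or a zero at an endpoint, form a null set. After a small perturbation we may therefore assume that all zeros are simple and interior.

For $\varepsilon>0$, the planar curve $(g,\varepsilon\dot g)$ avoids the origin and crosses the vertical axis clockwise at each zero of $g$. At both endpoints, its direction is within $O(\varepsilon)$ of the horizontal axis. Its net clockwise rotation is thus at least $N_*\pi-O(\varepsilon)$. For $\varepsilon'>0$, the vector

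$$
\delta x=\left(g,\ \varepsilon\dot g,\ \varepsilon'D^2g,\ \dots,\ \varepsilon'D^{n-1}g\right)^\top
$$

solves Eq. (1) with a constant matrix similar to the companion matrix of $p$. As $\varepsilon'\to0$, its direction converges in $C^1$ to that of the planar curve. Letting $\varepsilon'\to0$ and then $\varepsilon\to0$ proves Eq. (7).

*Saturation of Eq. (8).* Choose $\varepsilon$ and $\varsigma>0$ so small that the net planar rotation exceeds $(2N_*-1)(\pi/2+\varsigma)$. For small $\varepsilon'$, the overlap $u(t)\cdot u(t')$ is negative whenever the planar angles at $t$ and $t'$ differ by $\pi/2+\varsigma$. From any starting time, the first orthogonal state is therefore reached before the planar angle advances by that amount. So $2N_*-1$ successive orthogonalizations fit in $[0,T]$.

Any $T>0$ with $\omega T>\pi(\lfloor m/2\rfloor-n+2)$ has $N_*\ge\lfloor m/2\rfloor+1$, and hence $2N_*-1\ge m$. This proves the stated infimum.

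## III. Curves that nearly solve a linear equation

We prove Eq. (11) for a curve $y$ in $\mathbb R^d$, with $d$ arbitrary. Put $z_k=p_k(D)y$, so that

$$
\dot z_k=\lambda_kz_k+z_{k+1},\qquad |z_n|\le\eta^n|z_0| .
$$

We may assume that no $z_k$ vanishes. Otherwise, append to $y$ the coordinate $\varepsilon e^{\mu t}$, where $\mu$ is real and $p(\mu)\ne0$. For any $\eta'>\eta$, the new curve satisfies the hypothesis with $\eta'$ once $\varepsilon$ is small, and its length tends to $\mathcal L[y]$ as $\varepsilon\to0$.

### A. Weights on the levels of the chain

Set

$$
s=\min(1,\eta/\omega),\qquad b=\eta\,s^{1/(n-1)}\le\eta,
$$

with $s=1$ if $\omega=0$. Define $w_k=b^{-k}|z_k|$ for $1\le k\le n-1$. Let $w_0=|z_0|$ if $s=1$, and $w_0=0$ if $s<1$. With $W=\sum_kw_k$, the weights $P_k=w_k/W$ satisfy

$$
\sum_{k=0}^{n-1}P_k\frac{|z_{k+1}|}{|z_k|}\le b .
\tag{SM4}
$$

To check this, note that each nonzero term with $k\le n-2$ equals $bP_{k+1}$. The last term is at most $b^{1-n}\eta^n|z_0|/W$.

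- If $s=1$, this last quantity equals $bP_0$.
- If $s<1$, it equals $\omega|z_0|/W$. Because $y$ is real, $\operatorname{Im}z_1=\omega z_0$, so it is at most $|z_1|/W=bP_1$. In this case the term with $k=0$ is absent.

In either case the sum is at most $b\sum_kP_k=b$.

### B. Total variation of the weights

We have $\dot w_k=\gamma_kw_k+\zeta_k$ with $|\zeta_k|\le w_k|z_{k+1}|/|z_k|$. By Eq. (SM4), $\sum_k|\zeta_k|\le bW$. For a set of indices $J$, let $P_J=\sum_{k\in J}P_k$, and put $\gamma_*=\sum_k\gamma_kP_k$. Then $\dot P_J=\Gamma_J+E_J$, where

$$
\Gamma_J=\sum_{k\in J}(\gamma_k-\gamma_*)P_k,\qquad
E_J=\frac{(1-P_J)\sum_{k\in J}\zeta_k-P_J\sum_{k\notin J}\zeta_k}{W}.
$$

In particular, $|E_J|\le b$.

For $1\le i\le n-1$, let $J_i$ index the $i$ largest $\gamma_k$, with ties broken in a fixed way. Then

$$
\Gamma_{J_i}=\sum_{k\in J_i,\ l\notin J_i}P_kP_l(\gamma_k-\gamma_l)\ge0,
\qquad
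\int_0^T\Gamma_{J_i}\,dt\le1+bT .
$$

The numbers $(\gamma_k-\gamma_*)P_k$ sum to zero, so $|\Gamma_J|$ is largest for $J=\{k:\gamma_k>\gamma_*\}$. This set is empty or is one of the $J_i$. Hence $|\Gamma_J|\le\sum_i\Gamma_{J_i}$, and for every fixed $J$,

$$
\int_0^T|\dot P_J|\,dt\le n-1+nbT .
\tag{SM5}
$$

This estimate is independent of the sizes of the $\gamma_k$.

### C. Weighted Rolle inequality

For almost every $a\in\mathbb C^d$, Eq. (SM1) applies to $f_k=a\cdot z_k$. Multiply it by $S_k=\sum_{j>k}P_j\in[0,1]$ and sum over $0\le k\le n-2$. The terms in $\alpha$ telescope, leaving

$$
|\alpha_0|\le\sum_{k=0}^{n-1}P_k|\alpha_k|+2\omega-\sum_{k=0}^{n-2}S_k\dot\phi_k .
$$

Since $|\phi_k-\pi/2|\le\pi/2$, integration by parts and Eq. (SM5) give

$$
-\int_0^TS_k\dot\phi_k\,dt\le\frac\pi2\left(2+\int_0^T|\dot S_k|\,dt\right)\le\frac\pi2\,(n+1+n\eta T).
$$

Therefore

$$
\int_0^T|\alpha_0|\,dt\le\int_0^T\sum_kP_k|\alpha_k|\,dt+2\omega T+\frac\pi2(n^2-1)+\frac\pi2n(n-1)\eta T .
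\tag{SM6}
$$

### D. Average over nearly real projections

Take $a=a'+i\beta a''$ with $\beta=s^2$, where $a'$ and $a''$ are independent standard real Gaussian vectors. This law has a density on $\mathbb C^d$, so Eq. (SM6) holds almost surely. The weights $P_k$ do not depend on $a$.

*Right side of Eq. (SM6).* For complex unit vectors $z$ and $z'$, we claim that

$$
\mathbb E\,\frac{|a\cdot z'|}{|a\cdot z|}\le3\left(1+\ln\frac1\beta\right).
\tag{SM7}
$$

The variable $a\cdot z$ is a centered planar Gaussian with total variance $1+\beta^2$. Its variance in every direction lies in $[\beta^2,1]$. Its principal standard deviations thus obey $\beta\le\sigma_2\le\sigma_1\le1$ and $1+\beta^2\le2\sigma_1^2$. Write its standardized principal components as $(G_1,G_2)=R(\sin\vartheta,\cos\vartheta)$. The angle is uniform and independent of $R$, which has density $Re^{-R^2/2}$. Then

$$
|a\cdot z|\ge R\max(\sigma_2,\sigma_1|\sin\vartheta|).
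$$

Gaussian regression gives $a\cdot z'=c_1G_1+c_2G_2+Z$, where $Z$ is centered and independent of $(G_1,G_2)$, and $|c_1|^2+|c_2|^2+\mathbb E|Z|^2=1+\beta^2$. By the Cauchy–Schwarz inequality,

$$
\mathbb E\left[\,|a\cdot z'|\ \big|\ R,\vartheta\right]\le\sqrt2\,\sigma_1\max(1,R).
$$

Now $\mathbb E\max(1,1/R)=\int_0^1e^{-R^2/2}dR+e^{-1/2}<2$, and $\sin(\pi\xi/2)\ge\xi$ on $[0,1]$. The left side of Eq. (SM7) is therefore at most

$$
2\sqrt2\int_0^1\frac{\sigma_1\,d\xi}{\max(\sigma_2,\sigma_1\xi)}=2\sqrt2\left(1+\ln\frac{\sigma_1}{\sigma_2}\right),
$$

which proves the claim. Combining Eqs. (SM4) and (SM7) with $s^{1/(n-1)}\ln(1/s)\le(n-1)/e$, we find

$$
\mathbb E\sum_kP_k|\alpha_k|\le3b\left(1+2\ln\frac1s\right)\le3n\eta .
\tag{SM8}
$$

*Left side of Eq. (SM6).* Fix $t$, and let $\hat y=y/|y|$ and $v=|D\hat y|$. Now use polar coordinates $(a'\cdot\hat y,\ a''\cdot\hat y)=R(\sin\vartheta,\cos\vartheta)$. Because $D\hat y\perp\hat y$,

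$$
\alpha_0=\omega+\operatorname{Im}\frac{a\cdot D\hat y}{a\cdot\hat y}
=\omega+v\,\frac GR\,K(\vartheta),
$$

where $G$ is a standard normal variable independent of $(R,\vartheta)$, and

$$
K(\vartheta)=\frac{\beta}{\sin^2\vartheta+\beta^2\cos^2\vartheta}=\frac{d}{d\vartheta}\arctan\frac{\tan\vartheta}{\beta}.
$$

The variable $G/R$ is symmetric, and $\mathbb E|G/R|=\sqrt{2/\pi}\sqrt{\pi/2}=1$. Hence

$$
\mathbb E\left[\,|\alpha_0|\ \big|\ \vartheta\right]=\mathbb E\left[\max(\omega,vK|G/R|)\ \big|\ \vartheta\right]\ge\max(\omega,vK).
$$

Use the lower bound $vK$ where $|\tan\vartheta|\le s$, and $\omega$ elsewhere. Since $\beta=s^2$, each region contributes the factor $(2/\pi)\arctan(1/s)$. Thus

$$
\mathbb E|\alpha_0|\ge(1-\theta)(\omega+v),\qquad \theta=\frac2\pi\arctan s\le\frac12 .
\tag{SM9}
$$

### E. Completion of the proof

Average Eq. (SM6), and insert Eqs. (SM8) and (SM9):

$$
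(1-\theta)\left(\omega T+\mathcal L[y]\right)\le2\omega T+\frac\pi2(n^2-1)+\left[3n+\frac\pi2n(n-1)\right]\eta T .
$$

We have $(1-\theta)^{-1}\le1+2\theta\le2$ and $\theta\omega\le2s\omega/\pi\le2\eta/\pi$. It follows that

$$
\mathcal L[y]\le\omega T+\pi(n^2-1)+\left[\frac8\pi+6n+\pi n(n-1)\right]\eta T .
$$

For $n\ge2$, the bracket is less than $6n^2$. This proves Eq. (11).

## IV. Time-dependent stability matrices

### A. One interval

Let $B$ be a constant real matrix with characteristic polynomial $p$ and swirling strength $\omega_B$. Suppose that on $[0,T]$

$$
\|A(t)\|\le M,\qquad\|B\|\le M,\qquad\|A(t)-B\|\le\epsilon=M\chi^n,
$$

where $M,\chi>0$. We show that

$$
\mathcal L\le\omega_BT+\pi(n^2-1)+97n^2M\chi T .
\tag{SM10}
$$

If $\chi\ge1/4$, this follows from $\mathcal L\le MT$. Assume that $\chi<1/4$, so that $(2\chi)^n\le\chi$.

*Filtered perturbation.* Put $D_B=D-B$, $y_0=\delta x$, and $e_0=D_By_0=(A-B)y_0$. For $1\le j\le n-1$, define real curves $y_j$ and $e_j$ by

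$$
D_By_j=4M(y_{j-1}-y_j)=:e_j,\qquad y_j(0)=y_0(0).
$$

Each step gains one derivative, so $y:=y_{n-1}$ is $C^n$. Moreover, $D_Be_j=4M(e_{j-1}-e_j)$ and $e_j(0)=0$, which gives

$$
e_j(t)=4M\int_0^te^{(B-4M)(t-t')}e_{j-1}(t')\,dt' .
$$

Since $|y_0(t')|\le e^{M(t-t')}|y_0(t)|$, induction on $j$ yields $|e_j|\le2^j\epsilon|y_0|$. The recursion for $D_Be_j$ then yields, by induction on $k$,

$$
|D_B^ke_j|\le(6M)^k\,2^j\epsilon\,|y_0|,\qquad0\le k\le j\le n-1 .
\tag{SM11}
$$

The filtered curve stays close to the perturbation:

$$
|y-y_0|\le\sum_{j=1}^{n-1}\frac{|e_j|}{4M}\le\frac{(2\chi)^n}{4}|y_0|\le\frac\chi4|y_0| .
\tag{SM12}
$$

In particular, $|y|\ge|y_0|/2>0$.

*Differential inequality.* The operators $B$ and $D_B$ commute, and $p(B)=0$. Taylor's formula gives

$$
p(D)y=\sum_{k=1}^n\frac{p^{(k)}(B)}{k!}\,D_B^{k-1}e_{n-1}.
$$

Each factor $B-\lambda_j$ has norm at most $2M$, so $\|p^{(k)}(B)\|/k!\le\binom nk(2M)^{n-k}$. By Eq. (SM11),

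$$
|p(D)y|\le\frac{(8M)^n}{6M}\,2^{n-1}\epsilon\,|y_0|=\frac{(16M\chi)^n}{12}|y_0|\le(16M\chi)^n|y| .
$$

Equation (11) therefore applies to $y$ with $\eta=16M\chi$.

*Comparison of speeds.* The field $Q(u)=Bu-(u\cdot Bu)u$ is $4M$-Lipschitz on the unit sphere. Equation (SM12) gives $|\hat y-u|\le2|y-y_0|/|y_0|\le\chi/2$. In addition,

$$
|\dot u-Q(u)|\le\frac{|e_0|}{|y_0|}\le M\chi,\qquad
|D\hat y-Q(\hat y)|\le\frac{|e_{n-1}|}{|y|}\le2^n\epsilon\le M\chi .
$$

Together these give $|\dot u|\le|D\hat y|+4M\chi$. Since $96n^2+4\le97n^2$, Eq. (SM10) follows.

### B. Sum over intervals

If $\nu=0$, Eq. (10) follows from Eq. (6). Otherwise, set

$$
X=T\left(M^{n-1}\nu\right)^{1/(n+1)},\qquad\ell=\lceil X\rceil .
$$

Divide $[0,T]$ into $\ell$ intervals, each with $\int\|\dot A\|\,dt=\nu T/\ell$. On each one, let $B$ be the value of $A$ at a time where the continuous function $\omega(t)$ is smallest. Then Eq. (SM10) applies with $\epsilon=\nu T/\ell$, and the terms in $\omega_B$ sum to at most $\int_0^T\omega\,dt$.

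Because $\ell\ge X$, we have $M\chi T=(X^{n+1}/\ell)^{1/n}\le X$. Because $\ell\le1+X$, the sum over intervals gives

$$
\mathcal L\le\int_0^T\omega\,dt+\pi(n^2-1)(1+X)+97n^2X
\le\int_0^T\omega\,dt+\pi(n^2-1)+101n^2X .
$$

Multiplying by $2/T$ and using Eq. (3) proves Eq. (10).

## V. Optimality of the exponent

Fix $n\ge2$ and $\Lambda\ge1$. Let $Y_0$ be the function of period 2 and mean zero with

$$
D^nY_0=\sum_{j\in\mathbb Z}(-1)^j\delta(t-j).
$$

This Euler spline is continuous and takes both signs. Add a small constant so that it still takes both signs and is nonzero at the integers. Then convolve it with a smooth nonnegative bump of unit integral, supported in $[-\sigma,\sigma]$ and bounded by $1/\sigma$. Call the result $Y$.

For small $\sigma$, the function $Y$ takes both signs. It is also bounded away from zero, uniformly in $\sigma$, on a fixed neighborhood of the integers that contains the support of $Y^{(n)}$. Define $q=Y^{(n)}/Y$ on that neighborhood and $q=0$ elsewhere. Then $q$ is smooth and periodic, and $Y^{(n)}=qY$.

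We have $|q|=O(1/\sigma)$, and $q$ vanishes outside a fraction $2\sigma$ of the time. The mean of $|q|^{1/n}$ is thus $O(\sigma^{1-1/n})$. Fix $\sigma$ so that this mean is at most $1/\Lambda$.

For small $\eta>0$, let the only nonzero entries of $A(t)$ be

$$
A_{k,k+1}=1\quad(1\le k\le n-1),\qquad A_{n1}=\eta^nq(\eta t).
$$

Then $M=1$, and every eigenvalue has modulus $\eta|q(\eta t)|^{1/n}$. Averages over whole periods satisfy

$$
\Lambda\overline\omega\le\eta,\qquad0<\nu\le\eta^{n+1}\max|q'| .
$$

The vector with components $\delta x_k=\eta^{k-1}Y^{(k-1)}(\eta t)$ is a nonzero solution of Eq. (1) with period $2/\eta$. At a maximum and a minimum of $Y$, its direction tends to $(1,0,\dots,0)^\top$ and $(-1,0,\dots,0)^\top$, respectively, as $\eta\to0$. Its length per period is therefore at least $2\pi-o(1)$, and $\overline{\sqrt{\mathcal I_F}}\ge6\eta$ for small $\eta$. Consequently,

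$$
\overline{\sqrt{\mathcal I_F}}-2\Lambda\overline\omega\ \ge\ 4\eta\ \ge\ 4\left(\frac{\nu}{\max|q'|}\right)^{1/(n+1)},
$$

which is Eq. (12). Since $O=\dot\varrho$ saturates Eq. (3), the same lower bound holds for the mean speed of an observable.
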